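\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\rr}{\bar r}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spreading equilibria in every dimension: pancakes, droplets, and line tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-mass shape of global minimizers of a thin-film energy with a mildly singular potential, in every dimension $N$. This extends the one-dimensional classification of Durastanti and Giacomelli and requires neither differentiability nor monotonicity of the potential. For $N\ge2$ the energy of the contact line changes the classification. It selects the thickness of pancakes, it can prevent them from forming, and it turns the transition profile into a paraboloid when the potential decays at least as fast as $u^{-2}$. We also prove uniqueness in every dimension for positive, convex, non-increasing potentials. Convexity alone turns out to be insufficient for uniqueness when $N\ge2$, and unnecessary when $N=1$.
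\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The problem}
In lubrication approximation, a liquid layer of height $u$ and mass $M$ on a flat solid is described by
\[
E[u]=\int_{\R^N}\Big(\tfrac12|\nabla u|^2+Q(u)\Big),\qquad
u\in\D_M:=\Big\{u\in H^1(\R^N):\ u\ge0,\ \int u=M\Big\}.
\]
The physical dimension is $N=2$. Our standing assumption is the one under which Durastanti and Giacomelli \cite{DuGi} prove that global minimizers (from now on, \emph{minimizers}) exist:
\begin{equation}\label{H}
\left\{\begin{array}{l}
Q\in C((0,+\infty)),\quad Q(0)=0,\quad \inf Q>-\infty,\\[.5ex]
Q(s)\sim As^{1-m}\ \text{ as }s\to0^+,\quad A>0,\quad 1<m<3.
\end{array}\right.
\end{equation}
We ask what minimizers look like as $M\to+\infty$, and whether they are unique. Both questions are understood up to translations.

\subsection{The potential $Q$}
Let
\[
R(s):=\frac{Q(s)}s,\qquad R_*:=\inf R\in\R,\qquad W(s):=Q(s)-R_*s\ge0 .
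\]
On $\D_M$, $E$ differs by the constant $R_*M$ from
\[
F[u]:=\int\Big(\tfrac12|\nabla u|^2+W(u)\Big),\qquad\text{and we set}\quad F_M:=\min_{\D_M}F.
\]
The global minimum points of $R$ form the set $Z:=\{s>0:W(s)=0\}$. As in \cite{DuGi}, $e_*:=\min Z$, with $e_*=+\infty$ if $Z$ is empty. We also need
\[
\Phi(s):=\int_0^s\sqrt{2W},\qquad
\kappa(s):=N\omega_N^{1/N}\frac{\Phi(s)}{s^{1-1/N}},\qquad \omega_N:=|B_1|.
\]
Here $\Phi(s)$ is the line tension of a step of height $s$, and $\kappa(s)M^{1-1/N}$ is the edge energy of a round layer of thickness $s$ and mass $M$. Finally,
\[
\kappa_*:=\inf_Z\kappa\quad(\inf\emptyset=+\infty),\qquad
Z_*:=\{e\in Z:\kappa(e)=\kappa_*\},\qquad
\kappa_\infty:=\liminf_{s\to+\infty}\kappa(s).
\]

\subsection{The framework}
For $N=1$, the formal discussion of de Gennes \cite{dG} is made rigorous in \cite[Theorems 5.8 and 5.12]{DuGi}. Large minimizers are pancakes of thickness $e_*$ if $e_*<+\infty$. They are parabolic droplets if $e_*=+\infty$ and $Q(+\infty)=:-S\in(0,+\infty)$. They follow a transition profile if $Q'<0$ and $Q(s)\sim Ks^{1-p}$ at infinity, $p>1$. These theorems require $Q\in C^1$ and several conditions on $Q'$ and $R'$. Uniqueness is proved there when $Q$ is convex in $(0,e_*)$. The case $N\ge2$ is posed as an open problem in \cite[\S1.13]{DuGi}, where it is also conjectured that uniqueness fails whenever $Q$ is not convex in $(0,e_*)$.

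Related results in higher dimension come from three directions.
\begin{itemize}
\item \emph{Concentration.} For positive potentials with $W(s)\sim s^{1-p}$ at infinity, $0<p<3$, Bouchitt\'e, Dubs and Seppecher \cite{BDS} and Monteil and Pegon \cite{MP} obtain $\Gamma$-limits on atomic measures, which contain the leading order of the energy. The homogeneous problem \eqref{Gp} below is studied in \cite{MP}, where uniqueness for $p<1$ is deduced from \cite{ST}. In this range we add uniform convergence of the profile, convergence of the contact line, and the competition with pancakes.
\item \emph{Phase transitions.} Our leading-order estimates for pancakes are of Modica--Mortola type \cite{Mo}. Convergence to a ball of constant height is known for smooth potentials with a single positive well; see \cite{MR}, \cite{LR} and \cite[Theorem E.1]{LR2}. Here the set of wells is arbitrary and mass may escape to infinite height.
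\item \emph{Line tension.} Its role in wetting is discussed in \cite{In,Wi}. The sum of a Dirichlet integral and a perimeter was introduced in \cite{ACKS}. De Silva and Savin \cite{DS} derive it from normalized power potentials as $m\to3^-$. We obtain it for a fixed potential as $M\to+\infty$.
\end{itemize}

\subsection{Basic properties and microscopic behavior}
Under \eqref{H} alone, every minimizer $u_M$ is bounded and radially non-increasing, and it satisfies a first integral in which $Q'$ does not appear (Theorem \ref{th:basic}). The microscopic contact angle is $\pi/2$ in every dimension. We write $h_M=u_M(0)$ for the height and $\rr_M$ for the radius of the support.

\subsection{Macroscopic behavior}
As $M\to+\infty$ we find four behaviors.

\smallskip\noindent$\bullet$ \textbf{Pancake} (Theorem \ref{th:pan}). If $e_*<+\infty$, and either $N=1$ or $\kappa_*<\kappa_\infty$, then
\begin{equation}\label{pan}
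h_M\to e,\qquad \omega_N\rr_M^N\sim\frac Me,\qquad u_M(\rr_My)\to e\ \text{ locally uniformly in }B_1 .
\end{equation}
If $N=1$, then $e=e_*$. If $N\ge2$, then $e$ minimizes $\kappa$ over $Z$, and one passes to subsequences if there are several such points. In particular, $e$ may be larger than $e_*$. The condition $\kappa_*<\kappa_\infty$ is necessary up to a dimensional constant, and it holds whenever $\liminf_{s\to+\infty}W(s)>0$.

\smallskip\noindent$\bullet$ \textbf{Droplet} (Theorem \ref{th:pow}). If $e_*=+\infty$ and $Q(s)\to-S\in(0,+\infty)$ at infinity, then
\begin{equation}\label{drop}
\rr_M^{2N+2}\sim\frac{(N+2)^2M^2}{2\omega_N^2|S|},\qquad
\frac{2h_M}{\rr_M}\to\sqrt{2|S|},\qquad
\frac{u_M(\rr_My)}{h_M}\to(1-|y|^2)_+\ \text{ uniformly}.
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Transition profile} (Theorem \ref{th:pow}). Suppose that $e_*=+\infty$ and
\begin{equation}\label{tail}
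W(s)\sim Ks^{1-p}\quad\text{as }s\to+\infty,\qquad K>0,
\end{equation}
with $p>0$, and $p<3$ if $N\ge2$. Then the rescaled minimizers converge uniformly to a profile $U_p$ depending only on $p$ and $N$. The droplet is the case $p=1$.

\smallskip\noindent$\bullet$ \textbf{Line-tension droplet} (Theorem \ref{th:line}). If $N\ge2$ and $\Phi(2s)/\Phi(s)\to1$ at infinity, then
\begin{equation}\label{line}
\frac{2h_M^2}{\rr_M}\sim(N-1)\Phi(h_M),\quad\
h_M\rr_M^N\sim\frac{N+2}{2\omega_N}M,\quad\
\frac{u_M(\rr_My)}{h_M}\to(1-|y|^2)_+\ \text{ uniformly}.
\end{equation}
This covers \eqref{tail} with $p\ge3$, and every potential with $\Phi(+\infty)<+\infty$, even if $e_*<+\infty$.

\smallskip
For power-like tails and $N\ge2$, the results are collected in Table \ref{tab}. Note that $p\le0$ forces $e_*<+\infty$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
exponent in \eqref{tail} & $e_*=+\infty$ & $e_*<+\infty$\\ \hline
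$p<1+2/N$ & $U_p$ & pancake\\
$p=1+2/N$ & $U_p$ & pancake if $\kappa_*<\gamma_p\sqrt K$, \ $U_p$ if $\kappa_*>\gamma_p\sqrt K$\\
$1+2/N<p<3$ & $U_p$ & $U_p$\\
$p\ge3$ & line-tension droplet & line-tension droplet\\ \hline
\end{tabular}
\smallskip
\caption{Large-mass shapes for $N\ge2$. The constant $\gamma_p$ is defined in \eqref{Gp}.}\label{tab}
\end{table}

\subsection{Uniqueness}
Let $Q\in C^1((0,+\infty))$ be convex. If $e_*=+\infty$, the minimizer is unique for all $M$ and $N$. If $e_*<+\infty$, it is unique for all but countably many $M$ (Theorem \ref{th:uniq}). For $N\ge2$ exceptional masses do occur, already for $Q(s)=As^{1-m}-S$ with $S>0$ and $m$ close to $3$ (Theorem \ref{th:non}).

For $N=1$, uniqueness holds as soon as $s^{-2}R'(s)$ is non-decreasing in $(0,e_*)$. This is weaker than convexity and disproves the conjecture recalled above. For the model potential $Q_a$, it settles more than $97\%$ of the parameter interval left open in \cite{DuGi} (Proposition \ref{pr:Qa}).

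\subsection{Open questions}
For general tails and $N\ge2$, our criterion for pancakes does not decide the range $\kappa_\infty\le\kappa_*\le C_N\kappa_\infty$. When two shapes have exactly the same leading-order energy, we do not determine which one is selected. We also do not find the exact uniqueness thresholds in Theorem \ref{th:non} and Proposition \ref{pr:Qa}.

\subsection{Notations}
We write $D[u]:=\int|\nabla u|^2$, we denote by $\av u_r$ the mean of $u$ over $B_r$, and we identify a radial function with its profile. Positive constants $c,C$ may change from line to line and do not depend on $M$.

\section{The first integral}

We use the following facts from \cite[Theorem 2.1, Lemma 2.8, and the proof of Lemma 2.5]{DuGi}, valid under \eqref{H}.
\begin{itemize}
\item[(E1)] Minimizers exist. The Schwarz symmetrization of a minimizer is a compactly supported minimizer with the same Dirichlet integral.
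\item[(E2)] A radially non-increasing minimizing sequence has a subsequence converging weakly in $H^1$ to a minimizer, and $\int Q(u)$ is lower semicontinuous along it.
\end{itemize}
The dilation $w\mapsto w(t^{-1/N}\cdot)$ multiplies $\int w$ and $\int W(w)$ by $t$, and $D[w]$ by $t^{1-2/N}$. Hence
\begin{equation}\label{dil}
F_M\le\max\{t,t^{1-2/N}\}\,F[w]\qquad\text{for all }w\in\D_{M/t}.
\end{equation}

\begin{theorem}\label{th:basic}
Assume \eqref{H}. Up to a translation, any minimizer $u$ in $\D_M$ is continuous and radially non-increasing, with support $\overline{B_{\rr}}$. Moreover $u\in C^1([0,\rr))$, $u'(0)=0$, and $u'<0$ wherever $0<u<h:=u(0)$. In $[0,\rr)$ we have
\begin{equation}\label{FI}
\tfrac12u'^2=W(u)-\lambda u+I,\qquad I(r):=(N-1)\int_r^{\rr}\frac{u'(\rho)^2}{\rho}\,d\rho
\end{equation}
($I\equiv0$ if $N=1$), where
\begin{equation}\label{lam}
\lambda M=F_M-\frac{D[u]}N,\qquad 0\le\frac{W(h)}h\le\lambda\le\frac{F_M}M .
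\end{equation}
If $N=1$, then $\lambda=W(h)/h$ and $h\le e_*$. If $N\ge2$, then $\lambda>0$ and
\begin{equation}\label{mean}
\sqrt h\le\sqrt{\av u_r}+N\sqrt\lambda\,r\qquad\text{for all }r>0.
\end{equation}
Finally, $u(r)\sim\big(\tfrac12A(m+1)^2\big)^{\frac1{m+1}}(\rr-r)^{\frac2{m+1}}$ as $r\to\rr^-$.
\end{theorem}

\begin{proof}
In Steps 1--3, $u$ is a radially non-increasing minimizer with support $\overline{B_{\rr}}$. Being radial and in $H^1$, it is continuous away from the origin.

\emph{Step 1: inner variations.} Let $\eta$ be bounded and radial, with $\int u\eta=0$. For small $|t|$ define
\[
\psi_t(r):=r(1+t\av\eta_r)^{1/N},\qquad u_t(\psi_t(r)):=u(r).
\]
The radial map induced by $\psi_t$ is bi-Lipschitz with Jacobian $1+t\eta$. Thus $u_t\in\D_M$ and
\[
F[u_t]=\int\Big(\frac{(1+t\av\eta_{|x|})^{2-2/N}}{2(1+t\eta)}\,u'^2+(1+t\eta)W(u)\Big).
\]
Differentiating at $t=0$ and using Fubini's theorem, we get $\int(W(u)-\frac12u'^2+I)\eta=0$. Hence \eqref{FI} holds a.e. for some $\lambda\in\R$. Its right-hand side is continuous and $u'\le0$, so $u\in C^1((0,\rr))$. Since $\int_{B_{\rr}}I=\frac{N-1}ND[u]$, integrating \eqref{FI} over $B_{\rr}$ gives the identity in \eqref{lam}. In particular $\lambda\le F_M/M$, and $\lambda>0$ if $N\ge2$.

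\emph{Step 2: the origin.} If $N=1$, then $u$ is bounded, and $u'(0^+)=-c_0$ exists by \eqref{FI}. As $r\to0$, the function $\min\{u,u(r)\}$ has mass $M-O(r^2)$ and energy $F_M-c_0^2r+o(r)$. By \eqref{dil}, $c_0=0$.

Let $N\ge2$, and extend $I$ by zero. By \eqref{FI},
\begin{equation}\label{poh}
(r^NI)'=Nr^{N-1}(\lambda u-W(u))-\tfrac{N-2}2r^{N-1}u'^2\le N\lambda r^{N-1}u .
\end{equation}
Since $D[u]<+\infty$, dominated convergence gives $r^NI(r)\to0$ as $r\to0$. Therefore $I(r)\le\lambda\av u_r$. As $r^N\av u_r$ is non-decreasing,
\[
(N-1)\int_0^r\rho^Nu'^2=-\int_0^r\rho^{N+1}I'\le(N+1)\int_0^r\rho^NI\le(N+1)\lambda r^{N+1}\av u_r .
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\frac d{dr}\av u_r\Big|=\frac N{r^{N+1}}\Big|\int_0^r\rho^Nu'\Big|\le N\sqrt{\lambda\av u_r}.
\]
Thus $u$ is bounded and \eqref{mean} holds. Moreover $I(0)\le\lambda h$ is finite. By \eqref{FI}, $u'^2$ has a limit at $0$, which vanishes because $u'^2/\rho$ is integrable.

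In both cases, \eqref{FI} at $r=0$ reads $\lambda h=W(h)+I(0)$. This completes the proof of \eqref{lam}.

\emph{Step 3: strict monotonicity.} Suppose that $u'(r_0)=0$ and $k:=u(r_0)\in(0,h)$. Then $w:=\min\{u,k\}$ has mass $M/t$ with $t>1$, and $D[w]<D[u]$. By \eqref{lam}, it suffices to find $\tilde w\in\D_M$ with $F[\tilde w]-\lambda M\le D[w]/N$.

If $N=1$, \eqref{FI} gives $W(w)-\lambda w=\frac12w'^2$, also on the plateau $\{w=k\}$. We obtain $\tilde w$ by widening this plateau.

If $N\ge2$, let $\beta=1-2/N\in[0,1)$. Integrating \eqref{poh} over $(r_0,\rr)$ and using $I(r_0)=\lambda k-W(k)$, we find $\int(\lambda w-W(w))=\frac\beta2D[w]$. Thus $\tilde w=w(t^{-1/N}\cdot)$ satisfies
\[
F[\tilde w]-\lambda M=\tfrac12(t^\beta-\beta t)D[w]\le\tfrac12(1-\beta)D[w]=D[w]/N.
\]
Hence $u'<0$ in $\{0<u<h\}$. If $N=1$, it follows from \eqref{FI} that $W>0$ in $(0,h)$, that is, $h\le e_*$.

\emph{Step 4: conclusion.} We use the theorem of Brothers and Ziemer \cite{BZ} (see also \cite{BF}). It states that a non-negative $H^1$ function is a translate of its symmetrization $u$, provided that the two have the same Dirichlet integral and $\nabla u\ne0$ a.e. in $\{0<u<\sup u\}$. By (E1) and Step 3, it applies to every minimizer. Finally, \eqref{FI} gives $(u^{(m+1)/2})'\to-\frac{m+1}2\sqrt{2A}$ as $r\to\rr^-$, whence the last assertion.
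\end{proof}

For $s\ge0$, let $r(s)$ be the radius of $\{u>s\}$, so that $r(0)=\rr$ and $r=0$ in $[h,+\infty)$. For $0<s<h$, let $q(s):=-u'(r(s))>0$. Then $r'=-1/q$, $q(h^-)=0$, and \eqref{FI} becomes
\begin{equation}\label{FIq}
\tfrac12q(s)^2=W(s)-\lambda s+J(s),\qquad 0\le J(s):=(N-1)\int_0^s\frac qr\le\lambda h .
\end{equation}

\begin{remark}\label{rem:EL}
Let $Q\in C^1((0,+\infty))$. Since $u$ is bounded, and positive in $B_{\rr}$, the usual variations give
\begin{equation}\label{EL}
-\Delta u=\lambda-W'(u)\quad\text{in }B_{\rr}.
\end{equation}
Radial integration shows that $u\in C^2(B_{\rr})$. Differentiating \eqref{FI} shows that the multiplier is the same $\lambda$.
\end{remark}

\begin{remark}\label{rem:hom}
For $N\ge2$ and $0<p<3$, let
\begin{equation}\label{Gp}
G_p[v]:=\int\Big(\tfrac12|\nabla v|^2+v^{1-p}\chi_{\{v>0\}}\Big),\qquad\gamma_p:=\inf_{\D_1}G_p .
\end{equation}
Steps 1--3 do not use the singularity of $W$ at $0$. Hence \eqref{FI}--\eqref{EL} hold, with $W(s)=s^{1-p}$, for radially non-increasing, compactly supported minimizers of $G_p$. Here too $q\sim\sqrt{2W}$ as $s\to0$. Indeed $J(s)\to0$, and if $p<1$ then $q$ is bounded, so that $J(s)=O(s)$.
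\end{remark}

\section{Uniqueness}

In this section $Q\in C^1((0,+\infty))$, and $u_1,u_2$ are minimizers centered at the origin, either of $F$ or as in Remark \ref{rem:hom}. We first note that
\begin{equation}\label{MP}
W\text{ convex},\quad\rr_1\le\rr_2,\quad\lambda_1\le\lambda_2\qquad\Longrightarrow\qquad u_1\le u_2 .
\end{equation}
Indeed, by \eqref{EL}, $u_1-u_2$ is subharmonic in $\{u_1>u_2\}$ and vanishes on the boundary of this set.

Case (a) of the next lemma requires no information on the multipliers. The use of inverse functions together with a Sturm comparison goes back to Peletier and Serrin \cite{PS}.

\begin{lemma}\label{lem:comp}
Assume one of the following:
\begin{itemize}
\item[(a)] $W$ is positive, convex, and non-increasing in $(0,+\infty)$;
\item[(b)] $W(s)=s^{1-p}$ with $0<p<1$, and $\lambda_1=\lambda_2$.
\end{itemize}
If $\rr_1>\rr_2$, then $u_1\ge u_2$.
\end{lemma}

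\begin{proof}
In both cases $W'(s)<W(s)/s$, so $W(s)/s$ is decreasing. Let $f_i:=\lambda_i-W'$. By \eqref{lam}, $f_1(h_1)>0$. Hence $u_1$ is not constant near the origin, that is, $r_1(h_1^-)=0$.

In $(0,\min\{h_1,h_2\})$, the ratio $\theta:=r_1/r_2$ satisfies
\[
\frac{\theta'}\theta=\frac1{r_2q_2}-\frac1{r_1q_1}.
\]
As $s\to0$ we have $q_1/q_2\to1$ and $\theta\to\rr_1/\rr_2>1$, so $\theta'>0$ near $0$. If $\theta'$ never vanishes, then $r_1>r_2$ throughout. This forces $h_1\ge h_2$, and the claim follows.

Otherwise, let $k$ be the first zero of $\theta'$ and let $t:=\theta(k)>1$. Then $q_2(k)=tq_1(k)$. In $(0,k)$ we have $q_2\le\theta q_1$, hence $q_2/r_2\le t^2q_1/r_1$. Thus $J_2(k)\le t^2J_1(k)$, and \eqref{FIq} at $s=k$ yields
\begin{equation}\label{key}
t^2\lambda_1-\lambda_2\ge(t^2-1)\frac{W(k)}k .
\end{equation}
Consequently
\begin{equation}\label{key2}
t^2f_1(s)-f_2(s)\ge(t^2-1)\Big(\frac{W(k)}k-W'(s)\Big)>0\qquad\text{for }s\ge k.
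\end{equation}
Furthermore, $f_2(s)/(s-k)$ is non-increasing for $s>k$. In case (a), this holds because $f_2$ is positive and non-increasing. In case (b), it holds because $f_2$ is concave and $f_2(k)>0$ by \eqref{key}.

The function $w(r):=u_1(tr)$ solves $-\Delta w=t^2f_1(w)$ and is tangent to $u_2$ at $\rho:=r_2(k)$. By \eqref{key2}, $(u_2-w)''(\rho)>0$. Let $(\rho_0,\rho)\subset(0,\rho)$ be the maximal interval in which $u_2>w$, and set
\[
X:=r^{N-1}\big((u_2-k)w'-(w-k)u_2'\big).
\]
In $(\rho_0,\rho)$ we have $u_2>w>k$, so that
\[
X'=r^{N-1}(u_2-k)(w-k)\Big(\frac{f_2(u_2)}{u_2-k}-\frac{t^2f_1(w)}{w-k}\Big)<0 .
\]
Hence $X(\rho_0)>X(\rho)=0$. But $X(0)=0$; and if $\rho_0>0$, then $u_2=w$ and $u_2'\ge w'$ at $\rho_0$, so $X(\rho_0)\le0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:uniq}
Assume \eqref{H} and $Q\in C^1((0,+\infty))$. The minimizer in $\D_M$ is unique:
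\begin{itemize}
\item[$(i)$] for every $M$, if $Q$ is convex in $(0,+\infty)$ and $e_*=+\infty$;
\item[$(ii)$] for all but countably many $M$, if $Q$ is convex in $(0,+\infty)$;
\item[$(iii)$] for every $M$, if $N=1$ and $s^{-2}R'(s)$ is non-decreasing in $(0,e_*)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Since $W$ is positive and convex with $\inf W(s)/s=0$, it is non-increasing. Two minimizers are ordered: by Lemma \ref{lem:comp} if their radii differ, and by \eqref{MP} otherwise. Having the same mass, they coincide.

$(ii)$ With $\tau=M^{-2/N}$, a dilation gives $F_M/M=\min_{w\in\D_1}\big(\frac\tau2D[w]+\int W(w)\big)$. This is a concave function of $\tau$, hence differentiable outside a countable set. At a point of differentiability, its derivative equals $\frac12D[w]$ for every optimal $w$. Then all minimizers have the same $\lambda$ by \eqref{lam}, and \eqref{MP} applies.

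$(iii)$ The function $g(s):=-s^{-2}R'(s)$ is non-increasing in $(0,e_*)$. It is positive there: if $g(s)\le0$, then $R$ would attain its infimum in $(0,s]$. Let $\{u=h\}=[-\ell,\ell]$. If $\ell>0$, then \eqref{EL} and $\lambda=W(h)/h$ give $R'(h)=0$, so $h=e_*$. By \eqref{FIq}, $q(s)^2=2s(R(s)-R(h))$. Thus $u$ is determined by $h$ and $\ell$, and $M=2\ell h+\mu(h)$, where
\begin{equation}\label{mu}
\mu(h):=\int_0^h\frac{\sqrt{2s}\,ds}{\sqrt{R(s)-R(h)}}=\int_0^1\sqrt{2t}\,\Big(\int_t^1\tau^2g(h\tau)\,d\tau\Big)^{-1/2}dt .
\end{equation}
The last expression is non-decreasing in $h$. If two minimizers had heights $h_1<h_2\le e_*$, then $M=\mu(h_1)\le\mu(h_2)\le M$. This forces $g(h_1\tau)=g(h_2\tau)$ for all $\tau\in(0,1)$. Then $g$ is bounded near $0$, contradicting $R(0^+)=+\infty$. Hence $M$ determines $h$, and therefore $\ell$.
\end{proof}

\begin{lemma}\label{lem:hom}
For $N\ge2$ and $0<p<3$, $G_p$ has at most one radially non-increasing, compactly supported minimizer in $\D_1$.
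\end{lemma}

\begin{proof}
Minimality under the rescalings $t^Nv(t\,\cdot)$ gives $(N+2)D[v]=2Np\int_{\{v>0\}}v^{1-p}$. Thus $\gamma_p$ determines $D[v]$ and, by \eqref{lam}, $\lambda$. If $p\ge1$, we conclude by \eqref{MP}.

If $p<1$, Lemma \ref{lem:comp} shows that two minimizers have the same radius. For small $s$ let $d(s):=\sup_{(0,s]}|q_1-q_2|/\sqrt W$, which is finite. From $r_i'=-1/q_i$ we get $|r_1-r_2|\le Cd$, and then $|J_1-J_2|\le Cs\sqrt W\,d$. By \eqref{FIq}, $|q_1-q_2|\le Cs\,d$. Hence $d(s)\le Cs^{(p+1)/2}d(s)$, so $d=0$ near $0$. The two minimizers agree near the boundary, hence everywhere by uniqueness for the radial form of \eqref{EL}.
\end{proof}

\section{Pancakes versus droplets}

Throughout this section we assume \eqref{H}, and $u_M$ is any minimizer in $\D_M$. Limits are taken as $M\to+\infty$, and we often drop the subscript $M$.

\subsection{Energy bounds}
Let $k>0$ and $\ell\ge0$, and let $q>0$ be continuous in $(0,k)$ with $1/q$ integrable. Let $w$ be the radial function of height $k$ whose superlevel sets have radii $r(s)=\ell+\int_s^k1/q$. Then
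\begin{equation}\label{comp}
\int w=\omega_N\int_0^kr^N,\qquad F[w]=\omega_N\ell^NW(k)+N\omega_N\int_0^kr^{N-1}\Big(\frac q2+\frac Wq\Big).
\end{equation}
Given a reference slope $q_0>0$, we will mostly choose
\begin{equation}\label{slope}
q=\max\{q_0,\sqrt{2W}\},\qquad\text{so that}\qquad\frac q2+\frac Wq\le\frac{q_0}2+\Phi'.
\end{equation}
Taking $q_0=\eps$ and choosing $\ell$ so that the mass is $M$, we obtain
\[
F_M\le\frac{W(k)}kM+(1+o(1))N\omega_N^{1/N}\Big(\frac Mk\Big)^{1-1/N}\big(\Phi(k)+\eps k\big).
\]
Since $k$ and $\eps$ are arbitrary, and by \eqref{lam},
\begin{equation}\label{upper}
F_M=o(M),\qquad\lambda\to0,\qquad\limsup M^{1/N-1}F_M\le\kappa_* .
\end{equation}
Poincar\'e's inequality gives $M^2\le C\rr^{N+2}F_M$, so $\rr\to+\infty$. Fix $s_0>0$ such that $W\ge1$ in $(0,s_0]$. By \eqref{lam} and \eqref{FIq}, minimizers with large $M$ satisfy
\begin{equation}\label{s0}
h>s_0,\qquad q\ge1\ \text{ in }(0,s_0].
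\end{equation}

To record the heights at which the mass sits, we introduce the probability measures
\[
\nu_M(T):=\frac1M\int_{\{u_M\in T\}}u_M,\qquad T\subset[0,+\infty].
\]
It suffices to argue along subsequences, so we assume that $\nu_M\to\nu$ weakly on the compact space $[0,+\infty]$. Since $\int s^{-1}W\,d\nu_M\le F_M/M\to0$,
\begin{equation}\label{supp}
\nu\text{ is concentrated on }Z\cup\{+\infty\}.
\end{equation}
Moreover, if $s>0$ is not an atom of $\nu$,
\begin{equation}\label{V}
V_M(s):=\frac{\omega_Nr(s)^N}M=\int_{(s,+\infty)}\frac{d\nu_M(t)}t\ \longrightarrow\ V(s):=\int_{(s,+\infty)}\frac{d\nu(t)}t .
\end{equation}
This also holds at $s=0$, because $|\{0<u\le s_0\}|\le F_M=o(M)$.

Let $N\ge2$, $N':=N/(N-1)$, and $k\in(0,+\infty]$. Denote by $F_M^k$ the part of $F[u_M]$ carried by $\{u_M<k\}$. The Modica--Mortola inequality $\frac12|\nabla u|^2+W(u)\ge|\nabla\Phi(u)|$ gives
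\begin{equation}\label{MM}
F_M^k\ge N\omega_N\int_0^kr^{N-1}d\Phi=M^{1/N'}N\omega_N^{1/N}\int_0^kV_M^{1/N'}d\Phi .
\end{equation}
Now $V(s)^{1/N'}$ is the norm of $\chi_{(s,+\infty)}$ in $L^{N'}(t^{-1}d\nu)$, and $\int_0^k\chi_{(s,+\infty)}(t)\,d\Phi(s)=\Phi(\min\{t,k\})$. Fatou's lemma and Minkowski's integral inequality therefore yield
\begin{equation}\label{lower}
\liminf\frac{F_M^k}{M^{1/N'}}\ge N\omega_N^{1/N}\int_0^kV^{1/N'}d\Phi\ge\Big(\int_{(0,k)}\kappa^{N'}d\nu\Big)^{1/N'} .
\end{equation}

\subsection{The pancake case}

\begin{lemma}\label{lem:pan}
Let $N\ge2$, $\kappa_\infty>0$, and $\nu(\{+\infty\})=0$. Then $F_M\sim\kappa_*M^{1/N'}$, and \eqref{pan} holds for some $e\in Z_*$.
\end{lemma}

\begin{proof}
\emph{Step 1: a single thickness.} By \eqref{supp}, $\nu(Z)=1$. In view of \eqref{upper}, all terms in \eqref{lower} with $k=+\infty$ equal $\kappa_*$. Hence $F_M\sim\kappa_*M^{1/N'}$ and $\kappa=\kappa_*$ $\nu$-a.e. Equality in Minkowski's inequality implies that, for $d\Phi$-a.e. $s$, the function $\chi_{(s,+\infty)}$ is $\nu$-a.e. a multiple of $\Phi$. Taking $s<s_0$, we see that $\Phi$ is $\nu$-a.e. constant. Since $\kappa$ is too, $\nu=\delta_e$ for some $e\in Z_*$.

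By \eqref{V}, $\omega_N\rr^N\sim M/e$, and $r(s)/\rr\to1$ for $s<e$. It remains to prove that $\limsup h\le e$.

\emph{Step 2: no spike at the center.} Suppose that $h\ge k_1>e$ along a subsequence. We have $\Phi(k_1)>\Phi(e)$, since otherwise $k_1\in Z$ and $\kappa(k_1)<\kappa(e)$. Choose $k\in(e,k_1)$ with $\Phi(k)<\Phi(k_1)$. As $\kappa_\infty>0$,
\begin{equation}\label{spike}
\Phi(h)-\Phi(k)\ge c\,\Phi(h)\ge c\,h^{1/N'} .
\end{equation}
By \eqref{lower}, the set $\{u<k\}$ carries all the energy up to $o(M^{1/N'})$. Hence
\[
N\omega_N\int_k^hq\,r^{N-1}=\int_{\{u>k\}}|\nabla u|^2=o(M^{1/N'}).
\]
Also, $\lambda\le CM^{-1/N}$ by \eqref{lam}, and $\int_0^hq/r\le\lambda h$ by \eqref{FIq}. H\"older's inequality gives
\begin{equation}\label{spike1}
\int_k^hq\le\Big(\int_k^h\frac qr\Big)^{1/N'}\Big(\int_k^hq\,r^{N-1}\Big)^{1/N}=o(h^{1/N'}).
\end{equation}

We claim that $\lambda h^{1+2/N}\to0$. This is clear when $h\le8k$. When $h>8k$, let $\rho:=\frac1{2N}\sqrt{h/\lambda}$. By \eqref{mean}, $\av u_\rho\ge h/4$, and therefore
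\[
c\,h^{1+N/2}\lambda^{-N/2}=\omega_N\rho^N\frac h8\le\int_{\{u>k\}}u=o(M)=o(\lambda^{-N}).
\]
This proves the claim. Finally, \eqref{FIq} gives $\sqrt{2W}\le q+\sqrt{2\lambda h}$. By \eqref{spike1} and the claim,
\[
\Phi(h)-\Phi(k)\le\int_k^hq+\sqrt{2\lambda}\,h^{3/2}=o(h^{1/N'}),
\]
which contradicts \eqref{spike}.
\end{proof}

\begin{theorem}[pancakes]\label{th:pan}
Assume \eqref{H}.
\begin{itemize}
\item[$(i)$] If $N=1$ and $e_*<+\infty$, then \eqref{pan} holds with $e=e_*$.
\item[$(ii)$] If $N\ge2$ and $\kappa_*<\kappa_\infty$, then $F_M\sim\kappa_*M^{1-1/N}$, and every sequence $M\to+\infty$ has a subsequence along which \eqref{pan} holds for some $e\in Z_*$. No subsequence is needed if $Z_*$ is a single point.
\item[$(iii)$] Conversely, if $\limsup h_M<+\infty$, then $e_*<+\infty$ and $\kappa_*\le C_N\kappa_\infty$, where $C_N$ depends only on $N$.
\end{itemize}
\end{theorem}

\begin{proof}
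$(i)$ Since $h\le e_*$, \eqref{supp} gives $\nu=\delta_{e_*}$. The claim follows from \eqref{V}.

$(ii)$ Apply Minkowski's inequality directly in \eqref{MM}, with $k=+\infty$. Together with \eqref{upper}, this gives $\limsup\int\kappa^{N'}d\nu_M\le\kappa_*^{N'}$. With the values $0$ at $0$ and $\kappa_\infty$ at $+\infty$, the function $\kappa$ is lower semicontinuous on $[0,+\infty]$. Thus $\int\kappa^{N'}d\nu\le\kappa_*^{N'}$. By \eqref{supp} and $\kappa_*<\kappa_\infty$, we get $\nu(\{+\infty\})=0$, and Lemma \ref{lem:pan} applies.

$(iii)$ Every limit $\nu$ is concentrated on $Z$, so $Z\ne\emptyset$. If $N=1$, then $\kappa=2\Phi$ is non-decreasing and $\kappa_*\le\kappa_\infty$. Let $N\ge2$ and $\kappa_\infty<+\infty$. By \eqref{lower}, $\liminf M^{-1/N'}F_M\ge\kappa_*$.

Let $k\to+\infty$ along a sequence with $\kappa(k)\to\kappa_\infty$. Use \eqref{comp}--\eqref{slope} with $\ell=0$ and $q_0=4\Phi(k)/k$. By Chebyshev's inequality, $q=q_0$ outside a set of measure at most $k/4$. Hence
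\[
\frac k{4q_0}\le r(k/2)\le r(0)\le\frac k{q_0}.
\]
The competitor thus has mass $M\ge\frac12\omega_Nk\,(k/4q_0)^N\to+\infty$. Its energy is at most
\[
3N\omega_N(k/q_0)^{N-1}\Phi(k)\le C_N\kappa(k)M^{1/N'} ,
\]
and the conclusion follows.
\end{proof}

\subsection{Droplets and transition profiles}
Given scales $H,L>0$, let $v_M(y):=u_M(Ly)/H$. This is a minimizer for the potential $\wh W(t):=L^2H^{-2}W(Ht)$. We mark the associated quantities with a hat:
\[
\wh M=\frac M{HL^N},\quad\wh F=\frac{F_M}{H^2L^{N-2}},\quad\hat\lambda=\frac{L^2\lambda}H,\quad\wh\Phi(t)=\frac{L\,\Phi(Ht)}{H^2},\quad\hat r(t)=\frac{r(Ht)}L .
\]
Theorem \ref{th:basic}, \eqref{FIq}, \eqref{comp}--\eqref{slope}, and \eqref{MM} apply to them.

\begin{lemma}\label{lem:cpt}
Let $N\ge2$, $\wh M=1$, and $\wh F\le C$. Then, for a subsequence, $v_M\to v$ uniformly in $\R^N$ and weakly in $H^1$. If in addition
\begin{equation}\label{edge}
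\lim_{\delta\to0}\ \limsup_{M\to+\infty}\big(\hat r(0)-\hat r(\delta)\big)=0,
\end{equation}
then $v\in\D_1$, the support of $v$ is a ball of finite radius $\rho$, and $\rr_M/L\to\rho$.
\end{lemma}

\begin{proof}
We have $\hat\lambda\le\wh F\le C$, so \eqref{mean} with $r=1$ bounds $v_M(0)$. Hence $v_M$ is bounded in $H^1$. A subsequence converges weakly, and locally uniformly outside the origin, to a radially non-increasing function $v$. Set $v(0):=v(0^+)$. By \eqref{mean}, $\limsup\sqrt{v_M(0)}\le\sqrt{v(0)}+Cr$ for all $r>0$. Together with monotonicity and $v_M\le C|y|^{-N}$, this gives uniform convergence.

Since $\hat r(\delta)\le C\delta^{-1/N}$, \eqref{edge} shows that the supports are bounded. Thus $\int v=1$. Finally, $\limsup\hat r(\delta)\le\rho\le\liminf\hat r(0)$ for all $\delta>0$, and \eqref{edge} gives $\hat r(0)\to\rho$.
\end{proof}

The next lemma shows that a drop is not surrounded by a film of comparable width, even when $W$ has zeros.

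\begin{lemma}\label{lem:foot}
If $N\ge2$ and $\nu=\delta_{+\infty}$, then $r(k)/\rr\to1$ for every fixed $k>0$.
\end{lemma}

\begin{proof}
Note that $h\to+\infty$. If $Z=\emptyset$, then \eqref{FIq} and $\lambda\to0$ give $q\ge c$ in $(0,k]$. Hence $\rr-r(k)\le C$.

If $Z\ne\emptyset$, then $\lambda\le CM^{-1/N}$, while $\rr^N=o(M)$ by \eqref{V}. Thus $\lambda\rr\to0$. By \eqref{FIq} and \eqref{s0},
\[
\tfrac12q^2\ge\frac{s_0}{\rr}-\lambda k\ge\frac{s_0}{2\rr}\qquad\text{in }[s_0,k].
\]
Hence $\rr-r(k)\le s_0+C\sqrt{\rr}$. In both cases we conclude because $\rr\to+\infty$.
\end{proof}

We now define the limit profiles. For $N\ge2$ and $0<p<3$, $U_p$ is the minimizer in Lemma \ref{lem:hom}; its existence follows from the proof below. For $N=1$ and $p>0$, let $w_p$ be the even function of height $1$ whose superlevel sets have radii $\int_t^1(2(\tau^{1-p}-\tau))^{-1/2}d\tau$. Then $U_p(y):=a\,w_p(a^{-(p+1)/2}y)$, with $a>0$ such that $\int U_p=1$. Up to scaling, this is the profile of \cite[Theorem 5.12]{DuGi}. In both cases, $\rho_p$ denotes the radius of the support of $U_p$.

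\begin{theorem}[droplets and transition profiles]\label{th:pow}
Assume \eqref{H} and \eqref{tail}, with $p>0$, and $p<3$ if $N\ge2$. Let
\[
H:=(K^NM^2)^{\frac1{2+N(p+1)}},\qquad L:=K^{-1/2}H^{\frac{p+1}2}.
\]
\begin{itemize}
\item[$(i)$] If $e_*=+\infty$, or if $N\ge2$ and $p>1+2/N$, then
\begin{equation}\label{prof}
H^{-1}u_M(L\,\cdot)\to U_p\ \text{ uniformly in }\R^N,\qquad\rr_M/L\to\rho_p .
\end{equation}
In particular, \eqref{drop} holds if $e_*=+\infty$ and $Q(s)\to-S\in(0,+\infty)$ as $s\to+\infty$.
\item[$(ii)$] Let $N\ge2$, $e_*<+\infty$, and $p=1+2/N$. If $\kappa_*>\gamma_p\sqrt K$, then \eqref{prof} holds. If $\kappa_*<\gamma_p\sqrt K$, the conclusion of Theorem \ref{th:pan}$(ii)$ holds. In case of equality, every sequence has a subsequence with one of these two behaviors.
\end{itemize}
\end{theorem}

\begin{proof}[Proof for $N\ge2$]
With these scales $\wh M=1$, $\wh W(t)\to t^{1-p}$ locally uniformly in $(0,+\infty)$, and $\wh\Phi(t)\to\frac{2\sqrt2}{3-p}t^{(3-p)/2}$. Moreover
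\[
H^2L^{N-2}=c\,M^\alpha,\qquad\alpha:=1-\frac{2p}{2+N(p+1)}\in(0,1),
\]
and the same scaling shows that $\inf_{\D_\vartheta}G_p=\gamma_p\vartheta^\alpha$. By \eqref{comp}--\eqref{slope}, $\gamma_p$ is finite.

\emph{Step 1: $\limsup\wh F\le\gamma_p$.} Let $w\in\D_1$ be radially non-increasing with $G_p[w]<+\infty$. Up to arbitrarily small errors in mass and energy, we may assume that $w$ is bounded and compactly supported. Indeed, we can truncate $w$ from above; its support is compact if $p\ge1$, and if $p<1$ we can pass to $(w-\eps)_+$.

Keep $w$ in the ball $\{w>\delta\}$, and continue it down to zero with slope $\max\{1,(2\wh W)^{1/2}\}$. This rim has width at most $\delta$. By \eqref{slope}, its energy is at most $C(\delta+\wh\Phi(\delta))$. We correct the mass by \eqref{dil}, let $M\to+\infty$, and then let $\delta\to0$. Optimizing in $w$ gives the claim.

\emph{Step 2: location of the mass.} Let $v$ be given by Lemma \ref{lem:cpt}, and let $\vartheta:=\nu(\{+\infty\})$. Fix $s_1$ such that $W(s)\ge\frac K2s^{1-p}$ for $s\ge s_1$. Then $Z\subset(0,s_1)$, so $\nu_M([s_1,+\infty))\to\vartheta$. Furthermore, for a.e. $\delta>0$,
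\[
\nu_M([s_1,\delta H])\le\frac{2(\delta H)^p}K\,\frac{F_M}M=2\delta^p\wh F,\qquad\nu_M((\delta H,+\infty))\to\int_{\{v>\delta\}}v .
\]
Hence $\int v=\vartheta$. We apply weak lower semicontinuity to $(v_M-\delta)_+$ and Fatou's lemma to $\wh W(v_M)\chi_{\{v_M>\delta\}}$. Letting $\delta\to0$, we obtain
\begin{equation}\label{top}
\liminf\frac{F_M-F_M^{s_1}}{H^2L^{N-2}}\ge G_p[v]\ge\gamma_p\vartheta^\alpha .
\end{equation}

If $e_*=+\infty$, then $\vartheta=1$ by \eqref{supp}. If $p>1+2/N$, then $\alpha<1/N'$. In this case $F_M=o(M^{1/N'})$, and \eqref{lower} again gives $\vartheta=1$.

In case $(ii)$ we have $\alpha=1/N'$ and $H^2L^{N-2}=\sqrt KM^\alpha$. Also $\kappa_*>0$, since $Z$ is compact. Adding \eqref{lower} with $k=s_1$ to \eqref{top}, and using \eqref{upper} and Step 1, we find
\[
\kappa_*(1-\vartheta)^\alpha+\gamma_p\sqrt K\,\vartheta^\alpha\le\min\{\kappa_*,\gamma_p\sqrt K\}.
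\]
The left-hand side is strictly concave in $\vartheta$. Thus either $\vartheta=0$ and $\kappa_*\le\gamma_p\sqrt K$, or $\vartheta=1$ and $\kappa_*\ge\gamma_p\sqrt K$. If $\vartheta=0$, Lemma \ref{lem:pan} applies, because $\kappa_\infty>0$ for this value of $p$.

\emph{Step 3: $\vartheta=1$ implies \eqref{prof}.} By Step 1 and \eqref{top}, $v$ minimizes $G_p$ in $\D_1$. For small $\delta<v(0)$, \eqref{FIq} gives
\[
\hat q(t)^2\ge t^{1-p}-Ct\ge\tfrac12t^{1-p}\qquad\text{for }s_1/H\le t\le\delta .
\]
Hence $\hat r(s_1/H)-\hat r(\delta)\le C\delta^{(p+1)/2}$. In particular $\hat r(s_1/H)$ is bounded, so Lemma \ref{lem:foot} yields $\hat r(0)-\hat r(s_1/H)\to0$. Thus \eqref{edge} holds. Lemmas \ref{lem:cpt} and \ref{lem:hom} now give $v=U_p$ and \eqref{prof}.

Finally, let $e_*=+\infty$ and $Q(s)\to-S>0$. Then $R_*=0$, $p=1$, and $K=|S|$. Among the functions in $\D_1$ supported in $\overline{B_\rho}$, the unique minimizer of $D$ is
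\begin{equation}\label{parab}
P_\rho(y):=\frac{N+2}{2\omega_N\rho^N}\Big(1-\frac{|y|^2}{\rho^2}\Big)_+,\qquad D[P_\rho]=\frac{N(N+2)}{\omega_N\rho^{N+2}}.
\end{equation}
Minimizing $\frac12D[P_\rho]+\omega_N\rho^N$, we find $U_1=P_{\rho_1}$ with $\rho_1^{2N+2}=(N+2)^2/(2\omega_N^2)$. This is \eqref{drop}.
\end{proof}

\begin{proof}[Proof for $N=1$]
By \eqref{supp}, $h\to+\infty$. In this proof we rescale with $h$ and $K^{-1/2}h^{(p+1)/2}$ in place of $H$ and $L$. Then
\[
v_M(0)=1,\qquad\hat\lambda=\wh W(1)\to1,\qquad\hat q^2=2(\wh W-\hat\lambda t),\qquad\wh M=(H/h)^{\frac{p+3}2}.
\]
Since $W(s)\ge c(1+s)^{1-p}$, we have $\wh W(t)\ge c\,t^{(1-p)_+}$ on bounded intervals. By dominated convergence, if $\Lambda_M\to\Lambda>0$ and $k<\Lambda^{-1/p}$, then
\begin{equation}\label{L1}
(\wh W-\Lambda_Mt)^{-1/2}\to(t^{1-p}-\Lambda t)^{-1/2}\qquad\text{in }L^1(0,k).
\end{equation}
Define the strictly decreasing function
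\[
\mathcal M(\Lambda):=\int_0^{\Lambda^{-1/p}}\frac{2t\,dt}{\sqrt{2(t^{1-p}-\Lambda t)}}=\Lambda^{-\frac{p+3}{2p}}\int w_p .
\]
For $k<1$ we have
\begin{equation}\label{1dmass}
0\le2k\,\hat r(k)\le\int_{\{v_M>k\}}v_M=\wh M-\int_0^k\frac{2t}{\hat q}\,dt .
\end{equation}
Hence $\liminf\wh M\ge\mathcal M(1)$.

The opposite inequality uses minimality. Suppose that $\wh M\ge\mathcal M(\Lambda)$ along a subsequence, for some $\Lambda\in(0,1)$. Let $1<k<\Lambda^{-1/p}$, and use \eqref{comp} with $q^2=2(\wh W-\Lambda t)$. By \eqref{L1}, we can choose $\ell\ge0$ so that the mass is $\wh M$. The energy of this competitor is
\[
2\int_0^kq+\Lambda(\wh M-2\ell k)+2\ell\,\wh W(k)\le2\int_0^kq+\frac{\wh W(k)}k\wh M .
\]
On the other hand, $\wh F=\hat\lambda\wh M+2\int_0^1\hat q$ by \eqref{lam}. Therefore
\[
\Big(\hat\lambda-\frac{\wh W(k)}k\Big)\wh M\le2\int_0^1(q-\hat q)+2\int_1^kq .
\]
The factor on the left tends to $1-k^{-p}>0$. The difference $q-\hat q$ is uniformly bounded, because $q^2-\hat q^2$ is. Letting $M\to+\infty$ and then $k\to\Lambda^{-1/p}$, we get
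\[
(1-\Lambda)\mathcal M(\Lambda)\le2\int_0^{\Lambda^{-1/p}}\Big(\sqrt{2(t^{1-p}-\Lambda t)}-\sqrt{2(t^{1-p}-t)_+}\Big)dt=\int_\Lambda^1\mathcal M .
\]
This contradicts the strict monotonicity of $\mathcal M$.

Thus $\wh M\to\int w_p$, that is, $h/H\to U_p(0)$. By \eqref{1dmass}, $\limsup\hat r(k)\to0$ as $k\to1^-$. Together with \eqref{L1}, this shows that $\hat r(t)$ tends to the radius of $\{w_p>t\}$ for every $t\in[0,1)$. Hence \eqref{prof} holds. Since $w_1=(1-y^2/2)_+$, \eqref{drop} follows as well.
\end{proof}

\subsection{Line-tension droplets}

\begin{theorem}\label{th:line}
Assume \eqref{H}, $N\ge2$, and $\Phi(2s)/\Phi(s)\to1$ as $s\to+\infty$. Then $h_M\to+\infty$ and \eqref{line} holds.
\end{theorem}

\begin{proof}
Since $\Phi$ is non-decreasing and $\Phi(2s)\le2^{1/4}\Phi(s)$ for large $s$,
\begin{equation}\label{potter}
\Phi(H)\le C(H/s)^{1/4}\Phi(s)\qquad\text{for }s_0\le s\le H.
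\end{equation}
Hence, for large $M$, there is $H\ge s_0$ with $H^{2N+1}=M\Phi(H)^N$. Let $L:=H^2/\Phi(H)$. Then $H,L\to+\infty$, $\wh M=1$, and
\[
\wh\Phi(t)=\Phi(Ht)/\Phi(H)\to1\qquad\text{for all }t>0.
\]
By \eqref{parab}, the function $\rho\mapsto\frac12D[P_\rho]+N\omega_N\rho^{N-1}$ has a unique minimum point $\rho_*$. Let $\gamma$ be its minimum and let $P:=P_{\rho_*}$. One computes
\begin{equation}\label{rho*}
\rho_*^{2N+1}=\frac{(N+2)^2}{2(N-1)\omega_N^2},\qquad\frac{2P(0)^2}{\rho_*}=N-1 .
\end{equation}

\emph{Step 1: $\limsup\wh F\le\gamma$.} Use \eqref{comp}--\eqref{slope} for $\wh W$, with $k=P(0)$, $\ell=0$, and $q_0(t)$ equal to the slope of $P$ at level $t$. The radii of the competitor do not exceed those of $P$. Hence its energy is at most $\frac12D[P]+N\omega_N\rho_*^{N-1}\wh\Phi(k)$, which tends to $\gamma$. Moreover $\wh\Phi'\to0$ in $L^1_{loc}((0,+\infty))$. Since $1/q\le1/q_0$, it follows that $1/q\to1/q_0$ in $L^1(0,k)$. Thus the mass tends to $1$, and \eqref{dil} gives the claim.

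\emph{Step 2: \eqref{edge} holds.} For $t\le1$ we have $\wh\Phi(t)\le1$, and $\hat r(t)^{N-1}\wh\Phi(t)\le C$ by \eqref{MM}. Hence $\hat r\le C/\wh\Phi$ in $(0,1]$. By \eqref{FIq} and $\hat\lambda\le C$, we also have $\hat q\ge\wh\Phi'-C\sqrt t$. Inserting these bounds in \eqref{FIq} and using \eqref{potter}, we obtain
\[
\tfrac12\hat q(t)^2\ge c\int_0^t\wh\Phi\,\hat q-Ct\ge c\,\wh\Phi(t)^2-Ct\ge c\sqrt t-Ct
\]
for $s_0/H\le t<\min\{1,v_M(0)\}$. Thus there is $\delta_0>0$ such that $\hat q\ge c\,t^{1/4}$ whenever, in addition, $t\le\delta_0$. Since $v_M(0)>s_0/H$ and $\hat q$ vanishes at $v_M(0)$, we must have $v_M(0)>\delta_0$. Recalling \eqref{s0}, we conclude that
\[
\hat r(0)-\hat r(\delta)\le s_0/L+C\delta^{3/4}\qquad\text{for }\delta\le\delta_0 .
\]

\emph{Conclusion.} Let $v$ and $\rho$ be given by Lemma \ref{lem:cpt}. By \eqref{MM},
\[
\wh F\ge\tfrac12D[(v_M-\delta)_+]+N\omega_N\hat r(\delta)^{N-1}\wh\Phi(\delta).
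\]
Letting $M\to+\infty$ and then $\delta\to0$, we get $\gamma\ge\frac12D[v]+N\omega_N\rho^{N-1}$. Hence $\rho=\rho_*$ and $v=P$. Thus $h_M\sim P(0)H$, $\rr_M\sim\rho_*L$, and $\Phi(h_M)\sim\Phi(H)$. Now \eqref{line} follows from \eqref{parab} and \eqref{rho*}.
\end{proof}

\begin{remark}
Let $Q\in C^1((0,+\infty))$. For uniformly convergent radial functions, locally uniform convergence of the Laplacians implies convergence in $C^2_{loc}$. By \eqref{EL}, $h_M^{-1}u_M(\rr_M\cdot)$ therefore converges in $C^2_{loc}(B_1)$ in the following cases:
\begin{itemize}
\item in \eqref{prof}, if $s^pW'(s)\to(1-p)K$ at infinity, as assumed in \cite{DuGi};
\item in \eqref{line}, if $s^3W'(s)=o(\Phi(s)^2)$ at infinity;
\item in \eqref{pan}, if $Q$ is convex near $e$.
\end{itemize}
In the first two cases, $\wh W'$ converges locally uniformly and $\hat\lambda$ is bounded. In the third, on each smaller ball the Laplacians are non-positive and radially monotone, and they tend to zero as distributions.
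\end{remark}

\section{Non-uniqueness of minimizers}

The potential in the next theorem is strictly convex, so its minimizers are unique when $N=1$.

\begin{theorem}\label{th:non}
For every $N\ge2$ there is $m_N<3$ with the following property. If $Q(s)=As^{1-m}-S$ for $s>0$, with $A,S>0$ and $m_N<m<3$, then for some $M$ there are two distinct radially non-increasing minimizers in $\D_M$.
\end{theorem}

\begin{proof}
Let $2\le m<3$, and assume that $u_M$ is unique for all $M$. We show that $m$ stays away from $3$.

\emph{Step 1: a minimizer at zero pressure.} By \eqref{dil}, $F_M$ is continuous in $M$. If $M_j\to M$, the dilations of $u_{M_j}$ with mass $M$ form a minimizing sequence. By (E2), they converge weakly to $u_M$. Both terms of $E$ are lower semicontinuous and their sum converges, so $D[u_{M_j}]\to D[u_M]$. By \eqref{lam}, $\lambda_M$ is continuous in $M$.

Here $R_*<0$. If $\lambda_M\le|R_*|$, then $Q(h_M)\le0$ by \eqref{lam}, so $h_M^{m-1}\ge A/S$. Then \eqref{mean} gives $M\ge c>0$. Thus $\lambda_M>|R_*|$ for small $M$, whereas $\lambda_M\to0$ as $M\to+\infty$. Hence $\lambda_M+R_*=0$ for some $M$.

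Rescaling $x$ and $u$, and changing $S$ and $M$ accordingly, we may assume that $\rr_M=1$ and $A(m-1)=1$. By \eqref{EL}, $u=u_M$ solves
\[
-\Delta u=u^{-m}\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1 .
\]
Let $a:=\frac2{m+1}\in(\frac12,\frac23]$. A direct computation gives $-\Delta(1-|x|^2)^a\ge\frac89(1-|x|^2)^{-am}$. As in \cite{LM}, comparison with sub- and supersolutions yields
\begin{equation}\label{barr}
\frac{1-|x|^2}{2N}\le u\le2(1-|x|^2)^a .
\end{equation}

\emph{Step 2: second variation.} Fix $\varphi\in C_c^\infty(B_{1/2})$ with $\int\varphi=1$, and let
\[
X(\eps):=\int_{B_1}\Big(\tfrac12|\nabla(u+\eps\varphi)|^2+\frac{(u+\eps\varphi)^{1-m}}{m-1}\Big).
\]
Then $X'(0)=0$. By \eqref{barr}, both $M$ and $X''(0)=\int(|\nabla\varphi|^2+mu^{-m-1}\varphi^2)$ are bounded in terms of $N$ only.

For $t$ near $1$, let $\eps(t):=M(t^{-N-a}-1)$. The function $t^a(u+\eps(t)\varphi)(\cdot/t)$ belongs to $\D_M$, and its energy $E$ equals
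\[
t^\beta X(\eps(t))-S\omega_Nt^N,\qquad\beta:=N-2+2a .
\]
This expression has a local minimum at $t=1$. The first derivative gives $NS\omega_N=\beta X(0)$. The second derivative then gives
\[
\beta(N-\beta)X(0)\le(N+a)^2M^2X''(0).
\]
Since $\beta(N-\beta)\ge\frac23$, $X(0)$ is bounded in terms of $N$ only. However, by \eqref{barr},
\[
X(0)\ge\frac18\int_{B_1}(1-|x|^2)^{-\frac{2(m-1)}{m+1}}\to+\infty\qquad\text{as }m\to3^-. \qedhere
\]
\end{proof}

\section{Model cases}

The model potentials of \cite{DuGi} are, for $s>0$,
\begin{align*}
Q_a(s)&=As^{1-m}-Bs^{1-n}-S,&&B\in\R,\quad1<n<m,\\
Q_b(s)&=\frac{A|B|s}{|B|s^m+As^n}-S,&&B<0,\quad n>m,
\end{align*}
possibly with a gravitational term, that is, a positive multiple of $s^2$. For $Q_a$ with $S<0$, let
\[
\theta:=\frac{n-1}{m-1},\qquad c_1:=\Big(\frac A\theta\Big)^\theta\Big(\frac{|S|}{1-\theta}\Big)^{1-\theta},\qquad c_2:=\frac{m^\theta}nc_1,\qquad c_4:=\frac{(m+3)^\theta4^{1-\theta}}{n+3}c_2 .
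\]
The constants $c_1$ and $c_2$ are those of \cite[Proposition 8.1]{DuGi}.

\begin{proposition}[macroscopic behavior]
Let $N\ge2$ and $M\to+\infty$.
\begin{itemize}
\item[$(i)$] For $Q_a$, minimizers are droplets if $S<0$ and $B<c_1$. They have a transition profile if $S=0$ and $B\le0$. Otherwise they are pancakes of thickness $e_*$.
\item[$(ii)$] For $Q_b$, they are droplets if $S<0$ and pancakes if $S>0$. If $S=0$, they have the transition profile $U_n$ for $n<3$, and they are line-tension droplets for $n\ge3$.
\item[$(iii)$] With gravity, they are always pancakes.
\end{itemize}
\end{proposition}

\begin{proof}
Without gravity $R(+\infty)=0$, so $e_*=+\infty$ if and only if $Q>0$ in $(0,+\infty)$. This happens exactly in the cases not listed as pancakes. There $W=Q$, and Theorem \ref{th:pow} or Theorem \ref{th:line} applies.

In all other cases $e_*<+\infty$ and $\liminf_{s\to+\infty}W(s)>0$. Hence $\kappa_\infty=+\infty$, and Theorem \ref{th:pan}$(ii)$ applies. For $Q_a$, $R'$ has at most two zeros, so $Z=\{e_*\}$.
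\end{proof}

For example, take $N=2$ and $Q_b$ with $S=0$ and de Gennes' exponent $n=4$. The limit shape is then a paraboloid, with
\[
\rr_M^5\sim\frac{8M^2}{\pi^2\sigma},\qquad h_M^2\sim\frac{\sigma\rr_M}2,\qquad\sigma:=\int_0^{+\infty}\sqrt{2Q_b}.
\]

We conclude with the case $N=1$, $S<0$, $0<B<c_2$. Here $e_*=+\infty$ and $Q_a$ is not convex, and non-uniqueness is conjectured in \cite[\S1.13]{DuGi}.

\begin{proposition}[uniqueness for $Q_a$]\label{pr:Qa}
Let $N=1$, $Q=Q_a$, and $S<0$. Then $0.979\,c_2<c_4<c_2$. If $0<B\le c_4$, the minimizer is unique for every $M$. If $B<c_2$ is sufficiently close to $c_2$, uniqueness fails for some $M$.
\end{proposition}

\begin{proof}
With $z=\frac{m+3}4\in(1,\frac32)$, we have $c_2/c_4=(1-\theta+\theta z)z^{-\theta}>1$. As a function of $\log z$, the logarithm of this ratio vanishes at $0$ together with its derivative, and its second derivative is at most $\frac14$. Hence $c_4/c_2\ge\exp(-\frac18\log^2\frac32)>0.979$.

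Next, we compute
\[
s^5\big(s^{-2}R'(s)\big)'=Am(m+3)s^{1-m}-Bn(n+3)s^{1-n}+4|S| .
\]
By the weighted inequality of arithmetic and geometric means, this is non-negative if $B\le c_4$. Thus Theorem \ref{th:uniq}$(iii)$ applies.

Finally, the same inequality shows that $R'<0$ if $B<c_2$, and that $R'\le0$ with a single zero $s_*$ if $B=c_2$. Suppose that $B<c_2$ and that uniqueness holds for all $M$. Then $M=\mu(h_M)$, with $\mu$ as in \eqref{mu}. As in Step 1 of the proof of Theorem \ref{th:non}, $u_M$ depends weakly continuously on $M$, so $h_M$ is continuous. It tends to $0$ as $M\to0$ by \cite[Lemma 6.1]{DuGi}, and to $+\infty$ as $M\to+\infty$. Hence $\mu$ is the inverse of $M\mapsto h_M$, and it is increasing in $(0,+\infty)$.

As $B\uparrow c_2$, however, monotone convergence in \eqref{mu} shows that $\mu(s_*)\to+\infty$, while $\mu(2s_*)$ stays bounded. Thus $\mu$ is not increasing when $B$ is close to $c_2$.
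\end{proof}

\end{document}
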